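\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\om}{\omega}

\title[Avoiding polynomial configurations with binary digits]{A short construction of large sets avoiding polynomial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M\'ath\'e's theorem: there is a compact set $E\subset\R^n$ of Hausdorff dimension $n/d$ such that no non-zero polynomial with rational coefficients and degree at most $d$ vanishes at a tuple of distinct points of $E$. The set is defined by prescribing blocks of binary digits, without reference to the polynomials. One congruence excludes all their zeros, singular or not, and the dimension is found by counting the free digits.

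The method also gives the version of the theorem in which the points are first moved by diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A set of large Hausdorff dimension can miss many finite configurations. Falconer \cite{Falc} intersected thin neighbourhoods of finer and finer lattices to obtain a subset of $\R^n$ of dimension $n/2$ whose distance set is Lebesgue null. Keleti \cite{Keleti} found a compact subset of $\R$ of dimension $1$ in which no positive difference occurs twice, and Maga \cite{Maga} found one of full dimension in $\R^n$ without parallelograms.

M\'ath\'e \cite[Theorem~2.3]{Mathe} proved a general result of this kind: the zeros of countably many non-zero rational polynomials of degree at most $d$ can all be avoided, at tuples of distinct points, by a compact subset of $\R^n$ of dimension $n/d$. For instance, the quadratic polynomial $\langle y-x,z-x\rangle$ gives a set of dimension $n/2$ without right angles. The bound does not depend on the number of points in the configuration, unlike the bounds for smooth and rough patterns in \cite{FP,DPZ}.

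M\'ath\'e starts from the fact that an integer polynomial of degree at most $d$ maps the lattice with spacing $1/q$ into $q^{-d}\Z$. Near a non-singular zero he shifts one variable so that, by Taylor's formula, the values move about half a step away from $q^{-d}\Z$. A covering argument collects these local constructions, and a chain of partial derivatives deals with the singular zeros. The scales are chosen recursively, and the dimension is bounded by packing estimates. The reduction through partial derivatives is also present in Denson's exposition \cite[Section~2.3]{Denson} and in Fraser's framework \cite{Fraser}, which extends the theorem to algebraic coefficients and to local fields.

The purpose of this paper is to prove M\'ath\'e's theorem (Theorem~\ref{main}) without these steps. We keep his starting point, but replace the shift by a congruence. If $P$ is an integer polynomial of degree $e$ with top homogeneous part $H$, then
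\[
q^eP(p/q)\equiv H(a)\pmod{2^k}
\quad\text{whenever}\quad p\equiv a,\ \ q\equiv0\pmod{2^k}.
\]
So if $H(a)\ne0$ and $k$ is large, $P$ has no zero at any of these points $p/q$. This holds globally and needs no information about the zero set of $P$. When $p/q$ is a truncated binary expansion, the residue of $p$ is given by its last $k$ digits, and prescribing so few digits costs no dimension.

Several ingredients are borrowed. For a linear equation, Keleti \cite{Keleti} already placed different parts of his set in different residue classes (see also the account in \cite{Bright}), and the idea of treating all the parts in turn is his. Our bookkeeping is close to that of Yavicoli \cite{Yav}, who treats linear patterns by listing every tuple of cubes infinitely often and alternating free and forced levels. Congruence conditions on digits were used by Ruzsa \cite{Ruzsa} to avoid square differences. The estimate in Lemma~\ref{cong} is Liouville's, and lacunary series of Liouville type give von Neumann's algebraically independent family \cite{vN}. The dimension computation is the usual one for sets with restricted digits \cite[Chapter~1]{BP}. Our contribution is to apply the congruence to the top homogeneous part, so that one set of this simple kind works for all polynomials of degree at most $d$.

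The theorem is proved in Section~\ref{sec-main}, apart from the count of free digits, which is done in Section~\ref{sec-dim}. These two sections are self-contained. Section~\ref{sec-diffeo}, which they do not use, treats the generalization with diffeomorphisms. Section~\ref{sec-open} contains a question.

\begin{notation}
Throughout, $n$ and $d$ are positive integers. We use the maximum norm $|x|$, and $B(x,r)$ is the open ball in this norm. Congruences between vectors are meant coordinatewise. A \emph{digit} is an element of $\{0,1\}^n$. The compact space of all sequences of digits $\om=(\om_1,\om_2,\ldots)$ is denoted by $\Sigma$, and
\[
\pi(\om)=\sum_{t=1}^\infty 2^{-t}\om_t\in[0,1]^n .
\]
The first $t$ digits of $\om$ determine a closed dyadic cube of side $2^{-t}$ containing $\pi(\om)$, and different words of length $t$ determine different cubes.
\end{notation}

\section{Main result}\label{sec-main}

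Call a point $x\in\R^N$ \emph{$d$-approximable} if, for every $a\in\Z^N$, there are arbitrarily large $k$ for which some $p\in\Z^N$ and some positive integer $q$ satisfy
\begin{equation}\label{approx}
p\equiv a \pmod{2^k},\qquad q\equiv0\pmod{2^k},\qquad |x-p/q|\le 2^{-k}q^{-d}.
\end{equation}

\begin{lemma}\label{cong}
If $x\in\R^N$ is $d$-approximable, then $P(x)\ne0$ for every non-zero polynomial $P$ in $N$ variables with rational coefficients and degree at most $d$.
\end{lemma}

\begin{proof}
Clearing denominators, assume that $P$ has integer coefficients. Let $e\le d$ be its degree and $H$ its homogeneous part of degree $e$. As $H$ is a non-zero polynomial, there is $a\in\Z^N$ with $H(a)\neq0$. Let $L$ be a Lipschitz constant of $P$ on $B(x,1)$. Choose $k,p,q$ satisfying \eqref{approx} with $2^k>\max(|H(a)|,L)$.

The number $q^eP(p/q)$ is $H(p)$ plus an integer multiple of $q$, so it is an integer congruent to $H(a)$ modulo $2^k$. Since $0<|H(a)|<2^k$, this integer is not zero. Hence $|P(p/q)|\ge q^{-e}\ge q^{-d}$, and
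\[
|P(x)|\ge q^{-d}-L2^{-k}q^{-d}>0. \qedhere
\]
\end{proof}

We shall prescribe the digits in the blocks of positions
\[
I_k=\{t\in\Z : k!-k<t\le d\cdot k!+k\}\qquad(k\ge d+2).
\]
The blocks are disjoint, because $(k+1)!-d\cdot k!\ge 3\cdot k!>2k+1$. Also, the first $k$ positions come before $I_k$, because $k\le k!-k$. Positions in these blocks are called \emph{reserved}, and all others \emph{free}. The free positions have lower density $1/d$. As a result, any rule that determines each reserved digit from the earlier digits defines a compact set of dimension $n/d$ (Lemma~\ref{dim}).

\begin{prop}\label{constr}
There is a compact set $E\subset[0,1]^n$ of Hausdorff dimension $n/d$ such that $(x_1,\ldots,x_m)\in\R^{nm}$ is $d$-approximable whenever $m\ge1$ and $x_1,\ldots,x_m$ are distinct points of $E$.
\end{prop}

\begin{proof}
A \emph{labelling} is a function $g:\Sigma\to\Z^n$ that depends only on finitely many digits. There are countably many labellings. Fix a sequence $(g_k)_{k\ge d+2}$ in which each of them occurs infinitely often. By inserting constant labellings to delay its terms, we may assume that $g_k$ depends only on the first $k$ digits.

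Let $\Omega$ consist of those $\om\in\Sigma$ for which, for every $k\ge d+2$,
\begin{gather}
p_k(\om):=\sum_{t=1}^{k!}2^{k!-t}\om_t\equiv g_k(\om)\pmod{2^k},\label{label}\\
\om_t=0\quad\text{for } k!<t\le d\cdot k!+k.\label{gap}
\end{gather}
Condition \eqref{label} says exactly that the $k$ digits in positions $k!-k+1,\ldots,k!$ spell out the residue of $g_k(\om)$ in binary. Thus the two conditions determine the digits in $I_k$ from $\om_1,\ldots,\om_k$ and impose nothing else. By Lemma~\ref{dim}, the set $E=\pi(\Omega)$ is compact and has dimension $n/d$.

Let $x_i=\pi(\om^i)$ $(i=1,\ldots,m)$ be distinct, where $\om^i\in\Omega$, and let $a_1,\ldots,a_m\in\Z^n$. Finitely many digits suffice to tell the sequences $\om^i$ apart, so some labelling $g$ satisfies $g(\om^i)=a_i$ for all $i$. Take any of the infinitely many $k$ with $g_k=g$, and put $q=2^{k!}$, a multiple of $2^k$. By \eqref{label} and \eqref{gap},
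\[
p_k(\om^i)\equiv a_i\pmod{2^k},\qquad
|x_i-p_k(\om^i)/q|\le\sum_{t>d\cdot k!+k}2^{-t}=2^{-k}q^{-d}.
\]
This is \eqref{approx} for $x=(x_1,\ldots,x_m)$ and $a=(a_1,\ldots,a_m)$.
\end{proof}

\begin{theorem}[M\'ath\'e \cite{Mathe}]\label{main}
For all $n,d\ge1$ there is a compact set $E\subset\R^n$ of Hausdorff dimension $n/d$ with the following property. If $m\ge 1$, and $P$ is a non-zero polynomial in $nm$ variables with rational coefficients and degree at most $d$, then $P(x_1,\ldots,x_m)\neq0$ for all distinct $x_1,\ldots,x_m\in E$.
\end{theorem}

\begin{proof}
Take $E$ from Proposition~\ref{constr} and apply Lemma~\ref{cong} with $N=nm$.
\end{proof}

\begin{remark}
In \cite{Mathe} the theorem is stated for a given countable family of polynomials of maximum degree $d$. The two forms are equivalent, since there are only countably many rational polynomials. The dimension $n/d$ cannot be increased in general; see \cite[Remark~2.4]{Mathe} for the case $n=d$.
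\end{remark}

\section{Configurations defined by diffeomorphisms}\label{sec-diffeo}

The following generalization is stated in \cite[Theorem~6.1]{Mathe}, where it is used to exclude similar copies of given triangles in the plane. To prove it we only have to change the rule for the reserved digits.

\begin{theorem}\label{diffeo}
Let $\iF$ be a non-empty countable family of $C^1$ diffeomorphisms of $\R^n$. There is a compact set $E\subset\R^n$ of Hausdorff dimension $n/d$ such that
\[
P(\Phi_1(x_1),\ldots,\Phi_m(x_m))\ne0
\]
for every $P$ as in Theorem~\ref{main}, all $\Phi_1,\ldots,\Phi_m\in\iF$ and all distinct $x_1,\ldots,x_m\in E$.
\end{theorem}

\begin{proof}
Let labellings now take values in $\Z^n\times\iF$, and list them as before. For $k\ge d+2$ write $q=2^{k!}$ and $l=\lfloor k/2\rfloor$. The digits preceding $I_k$ determine a dyadic cube $Q$ of side $2^k/q$, and also the label $(a,\Phi)=g_k(\om)$. Suppose that there is $p\in\Z^n$ with
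\begin{equation}\label{findp}
p\equiv a\pmod{2^l},\qquad \Phi^{-1}(p/q)\in Q.
\end{equation}
Then fix such a $p$, and let the digits in $I_k$ select a dyadic subcube of $Q$ of side $2^{-k}q^{-d}$ containing $\Phi^{-1}(p/q)$. Otherwise let these digits be zero. By Lemma~\ref{dim}, this rule defines a compact set $E=\pi(\Omega)$ of dimension $n/d$.

For a fixed $\Phi$, let $C$ be a Lipschitz constant both for $\Phi$ on $[0,1]^n$ and for $\Phi^{-1}$ on the closed $1$-neighbourhood of $\Phi([0,1]^n)$. Suppose that $k$ is so large that $C2^l\le2^{k-1}$, and that $\om\in\Omega$ has label $g_k(\om)=(a,\Phi)$. Let $y$ be the centre of $Q$. Some $p\equiv a\pmod{2^l}$ satisfies $|p/q-\Phi(y)|\le2^l/q\le 1$, and then $|\Phi^{-1}(p/q)-y|\le2^{k-1}/q$. So \eqref{findp} has a solution. For the solution fixed in the construction,
\[
|\Phi(\pi(\om))-p/q|\le C2^{-k}q^{-d}\le2^{-l}q^{-d}.
\]

Now let $x_i=\pi(\om^i)$ be distinct, where $\om^i\in\Omega$, and let $\Phi_i\in\iF$ and $a_i\in\Z^n$ $(i=1,\ldots,m)$. For infinitely many $k$ we have $g_k(\om^i)=(a_i,\Phi_i)$ for all $i$. When such a $k$ is large, the previous paragraph gives \eqref{approx}, with $l$ in place of $k$, for the point $(\Phi_1(x_1),\ldots,\Phi_m(x_m))$. This point is therefore $d$-approximable, and Lemma~\ref{cong} applies.
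\end{proof}

\section{Computing the dimension}\label{sec-dim}

It remains to prove the lemma on reserved digits. The argument is standard, and it is unaffected by the way the reserved digits depend on the earlier ones.

\begin{lemma}\label{dim}
For each reserved position $t$, let $F_t$ be a function from words of length $t-1$ to digits. Let $\Omega$ be the set of $\om\in\Sigma$ such that $\om_t=F_t(\om_1,\ldots,\om_{t-1})$ for all reserved $t$. Then $E=\pi(\Omega)$ is compact and has Hausdorff dimension $n/d$.
\end{lemma}

\begin{proof}
The set $\Omega$ is closed and $\pi$ is continuous, so $E$ is compact.

Let $f(t)$ be the number of free positions among $1,\ldots,t$, and let $t_k=d\cdot k!+k$ be the last position of $I_k$. For $k\ge d+3$ we have $k!-k-t_{k-1}\le f(t_k)\le k!$, so $f(t_k)/t_k\to1/d$. Between $t_{k-1}$ and $t_k$ the ratio $f(t)/t$ is first non-decreasing (along the free positions) and then non-increasing (along $I_k$), so it is smallest at one of the two ends. Hence
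\begin{equation}\label{density}
\liminf_{t\to\infty}f(t)/t=1/d.
\end{equation}

Exactly $2^{nf(t)}$ words of length $t$ occur as beginnings of sequences in $\Omega$. Thus $E$ is covered by $2^{nf(t_k)}$ cubes of side $2^{-t_k}$. If $s>n/d$, then $2^{nf(t_k)}2^{-st_k}\to0$, and so $\dim_HE\le n/d$.

For the lower bound, choose the free digits independently and uniformly at random, and let $\mu$ be the distribution of the resulting point $\pi(\om)\in E$. Each word of length $t$ has probability $2^{-nf(t)}$ or $0$. Let $0<s<n/d$. By \eqref{density} there is $C$ such that $2^{-nf(t)}\le C2^{-st}$ for all $t\ge0$. A ball $B(x,r)$ with $2^{-t-1}<r\le2^{-t}$ meets at most $3^n$ closed dyadic cubes of side $2^{-t}$, so
\begin{equation}\label{frost}
\mu(B(x,r))\le3^n2^{-nf(t)}\le3^nC(2r)^s.
\end{equation}
If balls of radii $r_j\le1$ cover $E$, summing \eqref{frost} gives $1\le3^nC\sum_j(2r_j)^s$. Therefore $\dim_HE\ge s$ for every $s<n/d$.
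\end{proof}

\begin{remark}
By \eqref{frost}, the measure $\mu$ has no atoms, and every compact subset of $E$ of positive $\mu$-measure has dimension $n/d$. Hence $E\setminus T$ contains a compact set of dimension $n/d$ for every countable $T$. This is the additional property needed in \cite[Theorem~3.4]{Mathe} to exclude countably many arbitrary angles. There it is deduced from a finer estimate with a logarithmic gauge function, which we neither need nor reprove.
\end{remark}

\section{An open question}\label{sec-open}

The proof of Lemma~\ref{cong} depends on the coefficients being rational. We do not know the answer to the following question.

\begin{question}
Given countably many non-zero polynomials of degree at most $d$ with real coefficients, is there a compact subset of $\R^n$ of dimension $n/d$ on which none of them vanishes at distinct points?
\end{question}

The answer is positive for $d=1$, by Theorem~\ref{diffeo} applied to affine maps. Fraser \cite{Fraser} gives a positive answer for algebraic coefficients.

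\end{document}
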